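\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{{\bf The Tracy-Widom constants from concavity in the Painlev\'e II parameter}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baik, Buckingham, and DiFranco wrote the Tracy-Widom distribution functions
as integrals from minus infinity. Their theorem amounts to evaluating two total
integrals, or equivalently the constants in the GOE, GUE, and GSE left tails.
We give a short real-variable proof. The positive solution of
$u''=2u^3+xu-\alpha$ is concave in $\alpha$, so the B\"acklund transformation
and the Bohr-Mollerup argument determine its total integral. Gambier's
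transformation between $\alpha=0$ and $\alpha=\frac12$ then gives a linear
equation for the logarithm of the constant $2^{1/24}e^{\zeta'(-1)}$. The proof
uses no Riemann-Hilbert problem, determinant, Selberg integral, or
double-scaling limit.
\end{abstract}

\section{Introduction}

The Tracy-Widom distribution functions of the GOE, GUE, and GSE are
\cite{TW94,TW96}
\begin{equation}\label{eq:TW0}
 F_1(x)=F(x)E(x),\qquad F_2(x)=F(x)^2,\qquad
 F_4(x)=\frac12\Big\{E(x)+\frac1{E(x)}\Big\}F(x),
\end{equation}
with
\begin{equation}\label{eq:TW1}
 F(x)=\exp\Big(-\frac12\int_x^\infty R(s)\,ds\Big),\qquad
 E(x)=\exp\Big(-\frac12\int_x^\infty q(s)\,ds\Big).
\end{equation}
In these formulas $q$ is the solution of the Painlev\'e II equation
$q''=2q^3+xq$ singled out by
\begin{equation}\label{eq:qplus}
 q(x)\sim\Ai(x)\sim\frac{e^{-\frac23x^{3/2}}}{2\sqrt\pi\,x^{1/4}},
 \qquad x\to+\infty,
\end{equation}
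and
\begin{equation}\label{eq:R}
 R(x)=\int_x^\infty q(s)^2\,ds=q'(x)^2-xq(x)^2-q(x)^4 .
\end{equation}
The definitions rest on the theorem of Hastings and McLeod \cite{HM}, which
states that $q$ exists on the whole real line and satisfies
\begin{equation}\label{eq:HM}
 q>0,\qquad q'<0,\qquad q(x)\sim\sqrt{-x/2}\quad\text{as }x\to-\infty .
\end{equation}
Starting from these facts, we give an elementary proof of the main theorem of
\cite{BBD}.

\begin{thm}[Baik, Buckingham, DiFranco]\label{thm1}
Let $\zeta$ be the Riemann zeta function. For $x<0$,
\begin{equation}\label{Fdown}
 F(x)=2^{1/48}e^{\frac12\zeta'(-1)}\frac{e^{-\frac1{24}|x|^3}}{|x|^{1/16}}
 \exp\bigg\{\frac12\int_{-\infty}^x\Big(R(y)-\frac14y^2+\frac1{8y}\Big)dy\bigg\}
\end{equation}
and
\begin{equation}\label{Edown}
 E(x)=\frac1{2^{1/4}}e^{-\frac1{3\sqrt2}|x|^{3/2}}
 \exp\bigg\{\frac12\int_{-\infty}^x\Big(q(y)-\sqrt{\frac{|y|}2}\Big)dy\bigg\}.
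\end{equation}
\end{thm}

Both integrals converge absolutely, by Lemma~\ref{lem:q} below.

\begin{remark}
The Hastings-McLeod theorem is the only result about Painlev\'e functions that
we use without proof. Beyond it we need only textbook material, stated where it
is used: the existence of a solution between a subsolution and a supersolution,
and standard properties of the Airy, Gamma, and Hurwitz zeta functions.
\end{remark}

\subsection{Total integrals of $q(x)$ and $R(x)$}

Taking logarithms and using \eqref{eq:TW1} puts the theorem in the following
equivalent form.

\begin{cor}[\cite{BBD}]
For $c<0$,
\begin{align}
 \int_c^\infty R(y)\,dy+\int_{-\infty}^c\Big(R(y)-\frac14y^2+\frac1{8y}\Big)dy
 &=-\frac{\log2}{24}-\zeta'(-1)+\frac{|c|^3}{12}+\frac18\log|c|,\\
 \label{eq:totalq}
 \int_c^\infty q(y)\,dy+\int_{-\infty}^c\Big(q(y)-\sqrt{\frac{|y|}2}\Big)dy
 &=\frac12\log2+\frac{\sqrt2}3|c|^{3/2}.
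\end{align}
\end{cor}

\subsection{Asymptotics of the distribution functions as $x\to-\infty$}

The integrals in Theorem~\ref{thm1} tend to zero as $x\to-\infty$, so the left
tails can be read off from \eqref{eq:TW0}.

\begin{cor}[\cite{BBD,DIK}]
As $x\to-\infty$,
\[
 F_1(x)\sim\tau_1\frac{e^{-\frac1{24}|x|^3-\frac1{3\sqrt2}|x|^{3/2}}}{|x|^{1/16}},
 \qquad
 F_2(x)\sim\tau_2\frac{e^{-\frac1{12}|x|^3}}{|x|^{1/8}},
 \qquad
 F_4(x)\sim\tau_4\frac{e^{-\frac1{24}|x|^3+\frac1{3\sqrt2}|x|^{3/2}}}{|x|^{1/16}},
\]
where $\tau_1=2^{-11/48}e^{\frac12\zeta'(-1)}$, $\tau_2=2^{1/24}e^{\zeta'(-1)}$,
and $\tau_4=2^{-35/48}e^{\frac12\zeta'(-1)}$.
\end{cor}

The value of $\tau_2$ was conjectured in \cite{TW94} and first proved by Deift,
Its, and Krasovsky \cite{DIK}, who approximated $F_2$ by the Laguerre ensemble.
The proof of Theorem~\ref{thm1} in \cite{BBD} uses Toeplitz determinants
instead. Both papers extract the constant from a Selberg integral and carry it
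through a double-scaling limit by uniform Riemann-Hilbert estimates. Baik,
Buckingham, DiFranco, and Its \cite{BBDI} later found a shorter proof of
\eqref{Edown}, based on the steepest-descent analysis of the Riemann-Hilbert
problem for Painlev\'e II. Recently Wang and Xu \cite{WX} obtained the left-tail
constant for even $\beta\ge6$ from a $\beta\times\beta$ Riemann-Hilbert problem.
Liu and Zhang \cite{LZ} obtained it for all $\beta>0$ from a Selberg integral,
the one-cut expansion, and uniform estimates on loop equations; see also
\cite{All}.

The work closest to ours is that of Dai, Xu, and Zhang \cite{DXZ}. By
Riemann-Hilbert analysis and differential identities in the parameter, they
evaluated the total integrals of the solutions $u_\alpha$ used below and of
their Hamiltonians. In particular, the formula in Lemma~\ref{lem:I} is contained
in their Theorem 1.1, and only its proof is new. The idea of replacing the
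integral of the Hamiltonian by the classical action, and then varying a
parameter, is due to Its, Lisovyy, and Prokhorov \cite{ILP,IP}. It determines a
connection constant up to a numerical factor. For Painlev\'e II that factor is
fixed in \cite{ILP} by quoting the value of $\tau_2$. In \cite{ILTZ}, where the
constraints imposed by B\"acklund transformations are also noted, the remaining
prefactor is fixed by quoting \cite{DXZ}.

Two steps appear to be new here. Concavity in $\alpha$ replaces the
Riemann-Hilbert analysis. Also, the parameter is varied between two values at
which the \emph{same} unknown constant appears, so that no starting value is
needed.

\subsection{Outline of the proof}

For each $\alpha\ge0$ the equation
\begin{equation}\label{eq:PII}
 u''=2u^3+xu-\alpha
\end{equation}
has exactly one positive solution $u_\alpha$ on $\R$. We have $u_0=q$, and
$u_{1/2}$ is a rescaled logarithmic derivative of $q$. Throughout, $L$ is a
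large number and
\begin{equation}
 \lambda=2^{-1/3}L,\qquad I_L(\alpha)=\int_{-L}^Lu_\alpha(x)\,dx .
\end{equation}
The function $I_L$ is concave. The quantities $I_L(\frac12)$ and
$I_L(\alpha+1)-I_L(\alpha)$ are integrals of explicit derivatives, and the
latter reproduces the functional equation of $-\log\Gamma(\alpha+\frac12)$. As
in the Bohr-Mollerup theorem, these facts determine $I_L(\alpha)$ up to $o(1)$.
The case $\alpha=0$ is \eqref{Edown}.

For \eqref{Fdown} we set $h_\alpha=(u_\alpha')^2-xu_\alpha^2-u_\alpha^4$ and
write
\begin{equation}\label{eq:parts}
 \int_{-L}^L(h_{1/2}-h_0)\,dx
 =\underbrace{\int_{-L}^L(\Lambda_{1/2}-\Lambda_0)\,dx}_{\text{action part}}
 +\underbrace{\frac23\Big[B_{1/2}-B_0\Big]_{-L}^L}_{\text{boundary part}},
\end{equation}
with the Lagrangian $\Lambda_\alpha$ and the function $B_\alpha$ defined in
\eqref{eq:LB}. Both $h_0$ and $h_{1/2}$ are expressed through $R$, and the
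left-hand side contains $3\log\tau_2$. The boundary part is explicit. The action
part is $-2\int_0^{1/2}I_L(\alpha)\,d\alpha+o(1)$, and $\zeta'(-1)$ comes from
the resulting integral of $\log\Gamma$.

Section~\ref{sec:ends} treats $\alpha=0$ and $\alpha=\frac12$, and
Section~\ref{sec:family} constructs the family $u_\alpha$. We prove
\eqref{Edown} in Section~\ref{sec:E} and \eqref{Fdown} in Section~\ref{sec:F}.

\section{The solutions for $\boldsymbol{\alpha=0}$ and
$\boldsymbol{\alpha=\frac12}$}\label{sec:ends}

We bound first derivatives by the following consequence of the mean value
theorem:
\begin{equation}\label{eq:mvt}
 |f'(x)|\le|f(x+1)-f(x)|+\max_{[x,x+1]}|f''| .
\end{equation}
The next estimates are well known. We derive them from \eqref{eq:qplus} and
\eqref{eq:HM}.

\begin{lemma}\label{lem:q}
As $x\to+\infty$, the functions $q$, $q'$, and $R$ decay exponentially, and
\begin{equation}\label{eq:logder}
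 -q'(x)/q(x)=\sqrt x+\frac1{4x}+O(x^{-5/2}).
\end{equation}
As $x\to-\infty$,
\begin{equation}\label{eq:qminus}
 q(x)=\sqrt{\frac{|x|}2}+O(|x|^{-5/2}),\qquad q(x)q'(x)\to-\frac14,\qquad
 R(x)=\frac{x^2}4-\frac1{8x}+O(x^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
At $+\infty$ both $q$ and $q''$ decay exponentially, hence so do $q'$ and $R$.
Since $(q'\Ai-q\Ai')'=2q^3\Ai$ and $q\Ai$ decreases on $(0,\infty)$,
\[
 \Big|\frac{q'(x)}{q(x)}-\frac{\Ai'(x)}{\Ai(x)}\Big|
 =\frac2{q(x)\Ai(x)}\int_x^\infty q^3\Ai\,ds\le2R(x),\qquad x>0 .
\]
The right-hand side of \eqref{eq:logder} is the standard expansion of
$-\Ai'/\Ai$ \cite[\S9.7]{DLMF}, so \eqref{eq:logder} follows.

For $x<0$ put $\sigma=\sqrt{-x/2}$ and $d=q-\sigma$. Then $d''=Vd-\sigma''$,
where $V=2q(q+\sigma)\sim2|x|$. Fix $x_0\le-3$ such that $V\ge|x|$ for
$x\le x_0$, and fix $C\ge1$ such that $C|x_0|^{-5/2}\ge|d(x_0)|$. For
$\epsilon>0$ the function $b=C|x|^{-5/2}+\epsilon|x|$ satisfies
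\[
 Vb-b''\ge C|x|^{-3/2}\Big(1-\frac{35}{4|x|^3}\Big)
 >\frac{|x|^{-3/2}}{4\sqrt2}=|\sigma''|,\qquad x\le x_0 .
\]
Thus $(b\pm d)''<V(b\pm d)$, and $b\pm d$ has no negative local minimum in
$(-\infty,x_0)$. It is positive at $x_0$ and near $-\infty$, so $|d|\le b$.
Letting $\epsilon\to0$ gives $d=O(|x|^{-5/2})$. Hence $d''=O(|x|^{-3/2})$, and
\eqref{eq:mvt} applied to $d$ gives $q'=-(8|x|)^{-1/2}+O(|x|^{-3/2})$. The rest
of \eqref{eq:qminus} follows, because $R=\frac{x^2}4+(q')^2-(q^2+\frac x2)^2$.
\end{proof}

The following transformation is due to Gambier (see \cite[\S32.7]{DLMF}). Its
effect \eqref{eq:h12} on the Hamiltonian is also known; see \cite{FW} and
\cite[Appendix D]{ILTZ}.

\begin{lemma}\label{lem:v}
Write $\xi=-2^{-1/3}x$ and
\begin{equation}\label{eq:v}
 v(x)=\frac d{dx}\log q(\xi)=-2^{-1/3}\frac{q'(\xi)}{q(\xi)} .
\end{equation}
Then $v$ is a positive solution of \eqref{eq:PII} with $\alpha=\frac12$, and
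\begin{equation}\label{eq:h12}
 (v')^2-xv^2-v^4=\frac{x^2}4-2^{2/3}R(\xi).
\end{equation}
As $x\to+\infty$ we have $v\sim\frac1{2x}$ and $vv'\to0$. As $x\to-\infty$ we
have $v=\sqrt{|x|/2}+\frac1{4|x|}+O(|x|^{-5/2})$ and $vv'\to-\frac14$.
\end{lemma}

\begin{proof}
Positivity follows from \eqref{eq:HM}. Since
$v'+v^2=2^{-2/3}q''(\xi)/q(\xi)$, the equation for $q$ gives
\begin{equation}\label{eq:P}
 P:=v^2+\frac x2+v'=2^{1/3}q(\xi)^2 .
\end{equation}
Therefore $P'=2vP$, which reads $v''=2v^3+xv-\frac12$. Next, by \eqref{eq:R},
\[
 v^2+\frac x2-v'=2v^2+x-P=2^{1/3}R(\xi)/q(\xi)^2 .
\]
Multiplying this by \eqref{eq:P} gives \eqref{eq:h12}. The asymptotics of $v$
follow from \eqref{eq:v} and Lemma~\ref{lem:q}. Inserting them in \eqref{eq:P}
shows that $v'\to0$ at $+\infty$ and $v'\sim-(8|x|)^{-1/2}$ at $-\infty$.
\end{proof}

\section{The positive solutions for $\boldsymbol{\alpha\ge0}$}\label{sec:family}

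By a \emph{subsolution} of \eqref{eq:PII} we mean a positive function
$w\in C^2(\R)$ with $w''\ge2w^3+xw-\alpha$. A \emph{supersolution} is a positive
function in $C^2(\R)$ satisfying the reverse inequality. The comparison
principle below combines the usual quotient argument (cf.~\cite{BO}) with a
blow-up argument of Keller-Osserman type (cf.~\cite{Br}), so it needs no
condition at infinity.

\begin{lemma}\label{lem:comp}
Let $\alpha\ge0$. If $w$ is a subsolution and $u$ is a supersolution, then
$w\le u$.
\end{lemma}

\begin{proof}
Put $r=w/u$ and $W=w'u-wu'$. Then $W'\ge2uw(w^2-u^2)+\alpha(w-u)$. Hence,
wherever $r>1$,
\begin{equation}\label{eq:rW}
 r'=W/u^2,\qquad W'\ge2u^4r(r^2-1)>0 .
\end{equation}
Suppose that $r(x_0)>1$. Reflecting $u$ and $w$ about $x_0$ preserves
\eqref{eq:rW} and changes the sign of $W(x_0)$, so we may assume $W(x_0)\ge0$.
By \eqref{eq:rW}, $r$ and $W$ then increase strictly on $[x_0,\infty)$, and there
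$W'\ge cu^4r^3$ with $c=2(1-r(x_0)^{-2})>0$. On $(x_0,\infty)$ the positive
function $Z=rW$ satisfies
\[
 \frac{Z'}Z=\frac{r'}r+\frac{W'}W
 \ge\bigg(\Big(\frac{r'}r\Big)^2\,\frac{W'}W\bigg)^{1/3}\ge(cZ)^{1/3}.
\]
So $(Z^{-1/3})'\le-\frac13c^{1/3}$ on a half-line, which is impossible for a
positive function.
\end{proof}

The solutions in the next lemma are the generalized Hastings-McLeod solutions.
For other constructions see \cite{CKV,CDKSV}.

\begin{lemma}\label{lem:family}
For each $\alpha\ge0$, equation \eqref{eq:PII} has exactly one positive solution
$u_\alpha$ on $\R$. In particular $u_0=q$ and $u_{1/2}=v$. Moreover:
\begin{enumerate}
\item[(i)] $0\le u_\alpha-q\le C/(1+|x|)$ and $|u_\alpha'|\le C$ on $\R$, with
$C$ uniform for bounded $\alpha$;
\item[(ii)] $u_\alpha(x)$ is nonincreasing in $x$, and it is nondecreasing,
concave, and continuous in $\alpha$.
\end{enumerate}
\end{lemma}

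\begin{proof}
A positive solution for one value of $\alpha$ is a subsolution for every larger
value. Thus Lemma~\ref{lem:comp} gives uniqueness, monotonicity in $\alpha$, and
$q\le v$.

For existence, let $t=\max\{1,2\alpha\}$ and $U=q+t(v-q)\ge q$. Since
$v=\frac1tU+(1-\frac1t)q$, convexity of the cube gives $tv^3+(1-t)q^3\le U^3$.
Hence $U''\le2U^3+xU-\frac t2$. So $U$ is a supersolution, while $q$ is a
subsolution. We now use the classical theorem on sub- and supersolutions
\cite{DH}: if $f$ is continuous and $w_1\le w_2$ are $C^2$ functions on a compact
interval with $w_1''\ge f(x,w_1)$ and $w_2''\le f(x,w_2)$, then $u''=f(x,u)$ has
a solution on that interval with $w_1\le u\le w_2$. It provides solutions of
\eqref{eq:PII} between $q$ and $U$ on each interval $[-n,n]$. By \eqref{eq:PII}
and \eqref{eq:mvt}, their first two derivatives are locally bounded, uniformly in
$n$. By the Arzel\`a-Ascoli theorem a subsequence converges to a solution
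$u_\alpha$ on $\R$ with $q\le u_\alpha\le U$.

Lemmas~\ref{lem:q} and \ref{lem:v} show that $v-q=O(1/|x|)$ at both ends, which
gives the first bound in (i). Thus $u_\alpha=O(1/x)$ at $+\infty$ and
$u_\alpha=\sqrt{|x|/2}+O(1/|x|)$ at $-\infty$. It follows that
$u_\alpha''=u_\alpha(2u_\alpha^2+x)-\alpha$ and $u_\alpha(x+1)-u_\alpha(x)$ are
bounded, and \eqref{eq:mvt} gives the second bound.

For $\delta>0$ the translate $u_\alpha(x+\delta)$ is a subsolution, so it is at
most $u_\alpha(x)$. For $0\le\theta\le1$, convexity of the cube shows that
$\theta u_\alpha+(1-\theta)u_\beta$ is a subsolution for the parameter
$\theta\alpha+(1-\theta)\beta$. It is therefore at most
$u_{\theta\alpha+(1-\theta)\beta}$, which is concavity. Finally, let
$\alpha_n\to\alpha$. By (i), every subsequence of $u_{\alpha_n}$ has a further
subsequence converging locally uniformly to a solution $u\ge q$ of
\eqref{eq:PII}. By uniqueness $u=u_\alpha$, which proves continuity.
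\end{proof}

We next check that the classical B\"acklund transformation \cite[\S32.7]{DLMF}
maps $u_\alpha$ to $u_{\alpha+1}$. For $\alpha=0$, the integral formula in the
proof appears in \cite{BR}.

\begin{lemma}\label{lem:back}
For $\alpha\ge0$, the function $M=u_\alpha^2+\frac x2-u_\alpha'$ is positive, and
\begin{equation}\label{eq:back}
 u_{\alpha+1}+u_\alpha=\frac{\alpha+\frac12}M,\qquad
 u_{\alpha+1}-u_\alpha=\frac{M'}M .
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u_\alpha$ and $a=\alpha+\frac12$. Equation \eqref{eq:PII} says that
$M'=a-2uM$. By Lemma~\ref{lem:family}(i), $M$ is bounded as $x\to-\infty$.
Therefore
\[
 M(x)=a\int_{-\infty}^x\exp\Big(-2\int_y^xu(s)\,ds\Big)dy .
\]
Since $u$ is nonincreasing, $0<M\le a/(2u)$. Hence $w=a/M-u$ is positive, and
$M'/M=w-u$. Differentiating $w+u=a/M$ gives $w'+u'=u^2-w^2$, that is,
$M=w^2+\frac x2+w'$. Substituting this in $M'=(w-u)M=2wM-a$ yields
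$w''=2w^3+xw-(\alpha+1)$. By uniqueness, $w=u_{\alpha+1}$.
\end{proof}

\section{Proof of (\ref{Edown}) in Theorem~\ref{thm1}: computation of
$\boldsymbol{E(x)}$}\label{sec:E}

Set
\[
 g(\alpha)=-\log\frac{\Gamma(\alpha+\frac12)}{\sqrt{2\pi}} .
\]
This function is concave and satisfies
$g(\alpha+1)-g(\alpha)=-\log(\alpha+\frac12)$. Recall that $\lambda=2^{-1/3}L$,
so that $\lambda^{3/2}=L^{3/2}/\sqrt2$.

\begin{lemma}\label{lem:I}
As $L\to\infty$, uniformly for $0\le\alpha\le\frac12$,
\begin{equation}\label{eq:I}
 I_L(\alpha)=\frac23\lambda^{3/2}+\frac{3\alpha}2\log\lambda+g(\alpha)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha\ge0$ let
$f_L(\alpha)=I_L(\alpha)-\frac23\lambda^{3/2}-\frac{3\alpha}2\log\lambda$ and
$e_L=f_L-g$. By \eqref{eq:v}, \eqref{eq:qplus}, and \eqref{eq:HM},
\[
 I_L(\tfrac12)=\log\frac{q(-\lambda)}{q(\lambda)}
 =\frac23\lambda^{3/2}+\frac34\log\lambda+\frac12\log(2\pi)+o(1).
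\]
By Lemma~\ref{lem:family}(i) and the first identity in \eqref{eq:back}, we have
$M(L)\sim L/2$ and $M(-L)\sim(\alpha+\frac12)/\sqrt{2L}$, uniformly for bounded
$\alpha$. The second identity then gives
\[
 I_L(\alpha+1)-I_L(\alpha)=\log\frac{M(L)}{M(-L)}
 =\frac32\log\lambda-\log\Big(\alpha+\frac12\Big)+o(1).
\]
These two formulas say that
\begin{equation}\label{eq:e}
 e_L(\tfrac12)\to0,\qquad
 e_L(\alpha+1)-e_L(\alpha)\to0\quad\text{uniformly for bounded }\alpha\ge0 .
\end{equation}

We finish with the argument of Bohr and Mollerup (see \cite{Ar}). Fix an integer
$n\ge1$. Let $0\le\alpha\le\frac12$ and $\theta=\frac12-\alpha$. Every concave
function $f$ on $[0,\infty)$ satisfies
\[
 \theta\big[f(n+\tfrac32)-f(n+\tfrac12)\big]\le f(n+\tfrac12)-f(n+\alpha)
 \le\theta\big[f(n+\tfrac12)-f(n-\tfrac12)\big].
\]
For $f=g$ the outer terms are $-\theta\log(n+1)$ and $-\theta\log n$. For
$f=f_L$, which is concave by Lemma~\ref{lem:family}(ii), they are the same up to
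$o(1)$, by \eqref{eq:e}. Subtracting the two chains of inequalities gives
\[
 |e_L(n+\tfrac12)-e_L(n+\alpha)|\le\theta\log(1+\tfrac1n)+o(1).
\]
By \eqref{eq:e}, the left-hand side equals $|e_L(\alpha)|+o(1)$, uniformly in
$\alpha$. Hence $\limsup_{L\to\infty}\sup_{[0,1/2]}|e_L|\le\frac1{2n}$ for every
$n$.
\end{proof}

Since $\Gamma(\frac12)=\sqrt\pi$, the case $\alpha=0$ of \eqref{eq:I} is
\[
 \int_{-L}^Lq(y)\,dy=\frac{\sqrt2}3L^{3/2}+\frac12\log2+o(1).
\]
Subtract $\int_{-L}^c\sqrt{|y|/2}\,dy=\frac{\sqrt2}3(L^{3/2}-|c|^{3/2})$ and let
$L\to\infty$. This gives \eqref{eq:totalq}, and hence \eqref{Edown}.\qed

\section{Proof of (\ref{Fdown}) in Theorem~\ref{thm1}: computation of
$\boldsymbol{F(x)}$}\label{sec:F}

With $u=u_\alpha$, define
\begin{equation}\label{eq:LB}
 h_\alpha=(u')^2-xu^2-u^4,\qquad
 \Lambda_\alpha=(u')^2+xu^2+u^4-2\alpha u,\qquad
 B_\alpha=x(h_\alpha+2\alpha u)-uu' .
\end{equation}
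Equation \eqref{eq:PII} gives $(h_\alpha+2\alpha u)'=-u^2$, and then
$B_\alpha'=-3(xu^2+u^4-\alpha u)$. Thus
$h_\alpha=\Lambda_\alpha+\frac23B_\alpha'$, which is the action identity of
\cite{IP} for this equation. This proves \eqref{eq:parts}, and we now evaluate
its two parts.

\begin{lemma}[The action part]\label{lem:action}
As $L\to\infty$,
\[
 \int_{-L}^L(\Lambda_{1/2}-\Lambda_0)\,dx
 =-\frac23\lambda^{3/2}-\frac38\log\lambda
 +3\zeta'(-1)+\frac1{12}\log2-\frac14+o(1).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:action}
 \int_{-L}^L(\Lambda_{1/2}-\Lambda_0)\,dx
 =-2\int_0^{1/2}I_L(\alpha)\,d\alpha+O(1/L).
\end{equation}
Let $u=u_\alpha$ and $w=u_\beta$. By \eqref{eq:PII},
\[
 \big((u'+w')(w-u)\big)'
 =(w')^2-(u')^2+(w-u)\big(2u^3+2w^3+x(u+w)-\alpha-\beta\big),
\]
and therefore
\begin{equation}\label{eq:diff}
 \Lambda_\beta-\Lambda_\alpha
 =\big((u'+w')(w-u)\big)'-(\beta-\alpha)(u+w)-(u+w)(w-u)^3 .
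\end{equation}
Fix $L$ and divide $[0,\frac12]$ into $N$ equal intervals $[\alpha,\beta]$. Sum
\eqref{eq:diff} over these intervals, integrate over $[-L,L]$, and let
$N\to\infty$. The increments $w-u$ are nonnegative and add up to $v-q$. Hence, by
Lemma~\ref{lem:family}(i), the first term on the right contributes at most
$2C\{(v-q)(L)+(v-q)(-L)\}=O(1/L)$ in absolute value, for every $N$. The second
term gives Riemann sums converging to $-2\int_0^{1/2}I_L(\alpha)\,d\alpha$. The
sum of the third terms is at most $2v(v-q)\max(w-u)^2$ in absolute value, where
the maximum is over the $N$ intervals. This is bounded by $2v(v-q)^3$, and it
tends to zero for each $x$ because $u_\alpha(x)$ is uniformly continuous in
$\alpha\in[0,\frac12]$. Its integral tends to zero by dominated convergence, and
\eqref{eq:action} follows.

By Lemma~\ref{lem:I}, the right-hand side of \eqref{eq:action} equals
\[
 -\frac23\lambda^{3/2}-\frac38\log\lambda+2K+o(1),\qquad
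 K=\int_{1/2}^1\log\frac{\Gamma(a)}{\sqrt{2\pi}}\,da .
\]
The integral $K$ is classical. The Hurwitz zeta function satisfies
\cite[\S25.11]{DLMF}
\[
 \partial_s\zeta(0,a)=\log\frac{\Gamma(a)}{\sqrt{2\pi}},\qquad
 \partial_a\zeta(s-1,a)=(1-s)\zeta(s,a),\qquad
 \zeta(s,\tfrac12)=(2^s-1)\zeta(s).
\]
The last two formulas and $\zeta(s,1)=\zeta(s)$ give
\[
 \int_{1/2}^1\zeta(s,a)\,da=\frac{(2-2^{s-1})\,\zeta(s-1)}{1-s}.
\]
Differentiating at $s=0$ and using $\zeta(-1)=-\frac1{12}$, we find
$K=\frac32\zeta'(-1)+\frac1{24}\log2-\frac18$.
\end{proof}

\begin{lemma}[The boundary part]\label{lem:bdry}
As $L\to\infty$,
\[
 \frac23\Big[B_{1/2}-B_0\Big]_{-L}^L=\frac23\lambda^{3/2}+\frac14+o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:R} and \eqref{eq:h12},
\[
 B_{1/2}-B_0=x\Big(\frac{x^2}4-2^{2/3}R(\xi)-R(x)\Big)+xv+(qq'-vv').
\]
We apply Lemmas~\ref{lem:q} and \ref{lem:v}. The last term tends to zero at both
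ends. At $x=L$ we have $2^{2/3}R(\xi)=\frac{x^2}4+\frac1{4x}+O(x^{-2})$, so the
first two terms tend to $-\frac14$ and $\frac12$. At $x=-L$ they are
$\frac18+o(1)$ and $-\lambda^{3/2}-\frac14+o(1)$. The difference between the two
ends is $\lambda^{3/2}+\frac38+o(1)$.
\end{proof}

It remains to identify the left-hand side of \eqref{eq:parts}. Define $\chi(L)$
for $L>0$ by
\begin{equation}\label{eq:chi}
 2\log F(-L)=-\int_{-L}^\infty R(y)\,dy=-\frac{L^3}{12}-\frac18\log L+\chi(L).
\end{equation}
By \eqref{eq:qminus}, $\chi'(L)=\frac{L^2}4+\frac1{8L}-R(-L)=O(L^{-2})$. So the
limit $\chi(\infty)$ exists, and
\begin{equation}\label{eq:chi2}
 \chi(|x|)=\chi(\infty)+\int_{-\infty}^x\Big(R(y)-\frac14y^2+\frac1{8y}\Big)dy,
 \qquad x<0 .
\end{equation}
Using $h_0=R$, formula \eqref{eq:h12}, and $L^3=2\lambda^3$, we get
\begin{align*}
 \int_{-L}^L(h_{1/2}-h_0)\,dx
 &=\frac{L^3}6-2\int_{-\lambda}^{\lambda}R(y)\,dy-\int_{-L}^LR(y)\,dy\\
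 &=3\chi(\infty)-\frac38\log\lambda-\frac1{24}\log2+o(1).
\end{align*}
By \eqref{eq:parts} and Lemmas~\ref{lem:action} and \ref{lem:bdry}, the same
integral equals
\[
 3\zeta'(-1)-\frac38\log\lambda+\frac1{12}\log2+o(1).
\]
Therefore
\[
 \chi(\infty)=\zeta'(-1)+\frac1{24}\log2 .
\]
Substituting this in \eqref{eq:chi2} and \eqref{eq:chi} gives \eqref{Fdown} and
completes the proof of Theorem~\ref{thm1}.\qed

\end{document}
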